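\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\cA{\mathcal A} \def\cD{\mathcal D} \def\cH{\mathcal H} \def\cI{\mathcal I}
\def\cN{\mathcal N} \def\cR{\mathcal R} \def\cS{\mathcal S} \def\cZ{\mathcal Z}
\def\gH{\mathfrak H}
\def\bC{\mathbb C} \def\bR{\mathbb R} \def\bH{\mathbb H} \def\bK{\mathbb K}
\def\G{\Gamma} \def\D{\Delta} \def\wt{\widetilde} \def\ov{\overline}
\def\hp{\hat\pi} \def\kp{{[\perp]}} \def\la{\langle} \def\ra{\rangle}
\def\Tma{T_{\max}} \def\Tmi{T_{\min}}
\DeclareMathOperator{\dom}{dom} \DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul} \DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sig}{sig} \DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag} \DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
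\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Boundary relations and separated boundary conditions]
{Boundary relations and separated boundary conditions for general canonical
systems with singular endpoints and operator coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite-dimensional canonical system $Jy'-B(t)y=\D(t)f$ with a regular
endpoint, Mogilevskii constructed a decomposing boundary relation. He proved
that a definite system of this kind with equal deficiency indices has
self-adjoint separated boundary conditions exactly when it is Hamiltonian. We
construct the boundary relation for finite-dimensional systems with two singular
endpoints, and for systems in a separable Hilbert space with one regular
endpoint, without any definiteness assumption. An example shows that the two
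hypotheses cannot be dropped simultaneously. Whenever the boundary relation
exists, we give a necessary and sufficient condition for the existence of
separated boundary conditions with self-adjoint closure. In finite dimensions
it reads $-2\kappa_-\le\sigma_a=\sigma_b\le 2\kappa_+$, where
$\sigma_a,\sigma_b$ are the signatures of the boundary forms and $\kappa_\pm$
are the indices of inertia of $-iJ$ on the null manifold. In this case we also
determine all extensions given by separated conditions. In particular,
non-Hamiltonian systems can have self-adjoint separated boundary conditions; in
infinite dimensions this happens even for definite regular systems.
\end{abstract}
\maketitle

\section{Introduction}
Let $\bH$ be a separable Hilbert space, let $[\bH]$ be the algebra of bounded
operators in $\bH$ and let $J\in[\bH]$ satisfy $J^*=J^{-1}=-J$. We consider the
canonical system
\begin{equation}\label{1.1}
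Jy'(t)-B(t)y(t)=\D(t)f(t),\qquad t\in\cI,
\end{equation}
on an interval $\cI$ with endpoints $-\infty\le a<b\le\infty$. The coefficients
$B(t)=B^*(t)$ and $\D(t)\ge0$ are locally integrable $[\bH]$-valued functions.
Up to a sign and unitary equivalence,
\begin{equation}\label{1.2}
J=\begin{pmatrix}0&0&-I_H\\0&iI_{\hat H}&0\\I_H&0&0\end{pmatrix},\qquad
\bH=H\oplus\hat H\oplus H.
\end{equation}
The system is \emph{Hamiltonian} if one can take $\hat H=\{0\}$, that is, if the
two eigenspaces of $J$ have equal dimensions. Its \emph{null manifold} $\cN$
consists of the solutions of $Jy'=By$ with $\D y=0$ a.e., and the system is
\emph{definite} if $\cN=\{0\}$. We write $\Tmi$ and $\Tma$ for the minimal and
maximal relations of \eqref{1.1} in $L^2_\D(\cI)$, and $n_\pm$ for the
deficiency indices of $\Tmi$.

Recall the two main results of Mogilevskii \cite{Mog}, who extended the boundary
relations of \cite{DHMS} to unequal boundary spaces. In both results
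$\dim\bH<\infty$ and the endpoint $a$ is regular.

(I) The values $y(a)$ and the singular boundary values $\G_by$ form a boundary
relation for $\Tma$, called decomposing. Consequently the deficiency indices
are expressed through the inertia of the boundary forms
\cite[Theorem 5.3, Proposition 5.4]{Mog}.

(II) If the system is definite and $n_+=n_-$, then separated boundary conditions
defining a self-adjoint relation exist precisely for Hamiltonian systems
\cite[Theorem 5.12]{Mog}.

These results generalize work of Rofe-Beketov \cite{Rof}. The subsequent
spectral theory in \cite{AMM,Mog14,Mog16} keeps the finite dimension and the
regular endpoint. For regular definite systems the criterion (II) appears again
in \cite[Corollary 1]{Khr26}. Boundary triplets for definite systems were also
constructed in \cite{BHSW}. For finite-dimensional systems without definiteness,
the minimal and maximal relations were studied in \cite{LM}, and the
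self-adjoint restrictions of $\Tma$ in \cite{GW}, where measure coefficients are
allowed. Separated conditions for operator systems were treated in \cite{Khr06}
by means of characteristic operators. We know of no earlier analog of (II) for
systems that are not definite.

In the present paper we first determine how far (I) extends. With each endpoint
$e\in\{a,b\}$ we associate a Krein space $\bH_e$ and a boundary map $\G_e$. At a
regular endpoint $\bH_e$ is $\bH$ with the form $-i(Ju,v)$, and $\G_ey=y(e)$.
Theorem \ref{th3.2} shows that $\G_a$ and $\G_b$ form a boundary relation under
one closedness condition. This condition holds automatically if $\dim\bH<\infty$
\emph{or} one of the endpoints is regular. Thus either hypothesis in (I) can be
removed. By Example \ref{ex3.4} they cannot both be removed.

Next we solve the existence problem for separated conditions
\begin{equation}\label{1.3}
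N_a\G_ay=0,\qquad N_b\G_by=0
\end{equation}
with bounded operators $N_a,N_b$. As in \cite[Definition 5.11]{Mog}, we call
\eqref{1.3} self-adjoint if the relation it defines is self-adjoint. We call it
essentially self-adjoint if the closure of this relation is self-adjoint. The two
notions coincide when $\dim\bH<\infty$. Our main result, Theorem \ref{th4.5}, is
a necessary and sufficient condition for the existence of essentially
self-adjoint conditions \eqref{1.3}. It applies to every system for which
$\G_a,\G_b$ form a boundary relation.

For $\dim\bH<\infty$ the result is as follows. Let $\sigma_e$ be the signature
of $\bH_e$, and let $\kappa_\pm$ be the numbers of positive and negative squares
of the form $-i(Jy(t),z(t))$ on $\cN$, which does not depend on $t$. Then, with
no assumption on the endpoints, the deficiency indices or $\cN$, self-adjoint
separated conditions exist if and only if
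\begin{equation}\label{1.4}
\sigma_a=\sigma_b\qquad\text{and}\qquad-2\kappa_-\le\sigma_a\le2\kappa_+ .
\end{equation}
If $a$ is regular and $J$ is given by \eqref{1.2}, this becomes
\begin{equation}\label{1.5}
n_+=n_-\qquad\text{and}\qquad\dim\hat H\le2\kappa_+ .
\end{equation}
Statement (II) is the case $\cN=\{0\}$. The term $2\kappa_+$ appears because a
function from $\cN$ vanishes in $L^2_\D(\cI)$ but still carries boundary data
from one endpoint to the other. Theorem \ref{th4.8} determines which individual
extensions of $\Tmi$ arise in this way.

Finally, let $\dim\bH=\infty$, let both endpoints be regular and let $Y$ be a
fundamental solution of $JY'=BY$. We prove that self-adjoint separated
conditions exist if and only if the system is Hamiltonian or $0$ belongs to the
essential spectrum of $\int_a^bY^*\D Y\,dt$ (Theorem \ref{th4.9}). Hence (II)
fails in infinite dimensions even for definite systems.

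\section{Preliminaries}
\subsection{Krein spaces and linear relations}
All Hilbert and Krein spaces are separable, a subspace is a closed linear
manifold, and dimensions take values in $\{0,1,\dots,\infty\}$. For a Hermitian
form $h$ on a linear space $L$, let $\ind_\pm(L,h)$ be the supremum of the
dimensions of the finite-dimensional manifolds on which $\pm h$ is positive
definite. We omit $h$ if it is the inner product $\la\cdot,\cdot\ra$ of an
ambient Krein space $K$. If both indices are finite, we put
$\sig L=\ind_+L-\ind_-L$. The orthogonal companion of $L$ in $K$ is $L^\kp$,
while $\ominus$ refers to a Hilbert inner product. The space $K$ with the
opposite form is denoted by $-K$. A manifold $L$ is \emph{neutral} if
$L\subset L^\kp$ and \emph{Lagrangian} if $L=L^\kp$.

Let $K=K_+\oplus K_-$ be a fundamental decomposition with projectors $P_\pm$.
We use the following elementary facts (see, e.g., \cite{AI}).

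(K1) A neutral vector satisfies $\|P_\pm x\|=\|x\|/\sqrt2$. The Lagrangian
subspaces are the graphs of the unitary operators from $K_+$ onto $K_-$.

(K2) If $Z$ is a neutral subspace, then $Z^\kp/Z$ is a Krein space and
$\ind_\pm K=\ind_\pm Z^\kp+\dim Z$. Moreover, $Z$ lies in a Lagrangian subspace
if and only if $\ind_+Z^\kp=\ind_-Z^\kp$.

(K3) A linear manifold and its closure have the same indices. Passing to a
manifold of finite codimension $k$ lowers each index by at most $k$.

For a Hilbert space $\gH$ we regard $\gH^2$ as a Krein space with
\[
\la\{f,f'\},\{g,g'\}\ra=-i\big((f',g)-(f,g')\big).
\]
Then $T^\kp=T^*$ for each linear relation $T$ in $\gH$. Thus neutral means
symmetric, and Lagrangian means self-adjoint. For a closed symmetric relation
$A$ one has $n_\pm(A):=\dim\ker(A^*\mp i)=\ind_\pm A^*$.

\begin{definition}\label{def2.1}
Let $A$ be a closed symmetric relation in $\gH$ and let $\bK$ be a Krein space.
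A linear relation $\G:\gH^2\to\bK$ is a \emph{boundary relation} for $A^*$ if
$\dom\G$ is dense in $A^*$ and $\G$ is Lagrangian in $\gH^2\oplus(-\bK)$.
\end{definition}
This is the coordinate-free form of \cite[Definition 3.1]{Mog}. If
$\ind_+\bK\ge\ind_-\bK$, then $\bK$ is isomorphic to the Krein space
$\cH_0\oplus\cH_1$ used there, with $\dim\cH_0=\ind_+\bK$ and
$\dim\cH_1=\ind_-\bK$.

\subsection{Two lemmas on subspaces}
\begin{lemma}\label{lem2.2}
Let $R$ be a subspace of a finite-dimensional Krein space $K$ and let
$p=\ind_+R^\kp$, $q=\ind_-R^\kp$. A subspace $W\subset K$ with
$W\cap R=W^\kp\cap R$ exists if and only if $-2q\le\sig K\le2p$.
\end{lemma}
\begin{proof}
Put $R_0=R\cap R^\kp$. The space $R_0^\kp/R_0$ is the orthogonal sum of $R/R_0$
and $R^\kp/R_0$. By (K2),
\begin{equation}\label{2.1}
\sig K=\sig R+\sig R^\kp .
\end{equation}
The inequalities in the lemma are equivalent to $|\sig K-(p-q)|\le p+q$, that is,
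to $|\sig R|\le p+q$.

Assume that they hold. Write $R$ as an orthogonal direct sum $R_0+R_1+R_2$,
where $R_1$ is nondegenerate of signature $0$ and $R_2$ is definite of dimension
$|\sig R|$. Write also $R^\kp=R_0\dotplus N$, so that $\dim N=p+q$. Choose a
Lagrangian subspace $Z_1$ of $R_1$ and an injective linear map $C:R_2\to N$, and
put
\[
W=R_0+Z_1+\{u+Cu:u\in R_2\}.
\]
Since $N\cap R=\{0\}$, we have $W\cap R=R_0+Z_1$. A vector of $R$ is orthogonal
to $W$ exactly when it is orthogonal to $Z_1+R_2$. Hence $W^\kp\cap R=R_0+Z_1$
too.

Conversely, let $Z=W\cap R=W^\kp\cap R$. Then $Z$ is neutral, and both $W$ and
$W^\kp$ lie between $Z$ and $Z^\kp$. In $K'=Z^\kp/Z$ the subspace
$R'=(R\cap Z^\kp)/Z$ meets both $W/Z$ and its companion $W^\kp/Z$ trivially.
Therefore $2\dim R'\le\dim K'$, that is, $\dim R'\le\dim(R')^\kp$. The subspace
$(R')^\kp=(R^\kp+Z)/Z$ has indices $p,q$, and the form has the same kernel on
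$R'$ and on $(R')^\kp$. It follows that $\ind_+R'+\ind_-R'\le p+q$. Now
\eqref{2.1}, applied in $K'$, gives $|\sig K-(p-q)|=|\sig R'|\le p+q$.
\end{proof}

\begin{lemma}\label{lem2.3}
Let $Z$ be a neutral subspace of a Krein space $K$ with
$\ind_+Z^\kp=\ind_-Z^\kp=m$, and let $D,D'$ be dense linear manifolds in
$Z^\kp$. If $m<\infty$, assume also that $Z\subset D\cap D'$. Then there is a
Lagrangian subspace $\Lambda\supset Z$ in which both $\Lambda\cap D$ and
$\Lambda\cap D'$ are dense.
\end{lemma}
\begin{proof}
If $m<\infty$, then $D=D'=Z^\kp$ and (K2) applies. Let $m=\infty$. We first prove
the following assertion, which holds equally for $D'$.

(a) For each finite-dimensional neutral $F\subset Z^\kp$, each $v\in K_\pm$ and
each $\varepsilon>0$ there is a neutral vector $x\in D\cap F^\kp$ with
$\|P_\pm x-v\|<\varepsilon$.

The subspace $Z+F$ is neutral. Its companion has finite codimension in $Z^\kp$
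and hence infinite indices. By (K2) and (K1) there is a neutral
$x_0\in(Z+F)^\kp$ with $P_\pm x_0=v$. Again by finite codimension,
$D\cap F^\kp$ is dense in $(Z+F)^\kp$. So it contains vectors $w_\pm$ with
$\la w_\pm,w_\pm\ra=\pm1$, and a sequence $x_k\to x_0$. Put
$\delta_k=\la x_k,x_k\ra$; then $\delta_k\to0$. Take $w=w_+$ if $\delta_k\le0$
and $w=w_-$ otherwise. The real quadratic polynomial
$t\mapsto\la x_k+tw,x_k+tw\ra$ has real roots with product $-|\delta_k|$. One of
them satisfies $|t_k|\le|\delta_k|^{1/2}$, and $x=x_k+t_kw$ proves (a) for
large $k$.

Choose countable dense subsets of $K_+$ and $K_-$. Enumerate all triples
consisting of a vector $v$ from one of these sets, a number $\varepsilon=1/l$
$(l=1,2,\dots)$, and one of $D,D'$. Starting with $F=\{0\}$, apply (a) to each
triple in turn and adjoin $x$ to $F$. The closure $\Lambda\subset Z^\kp$ of the
union of these spaces is neutral. By (K1) the operators $P_\pm$ are bounded
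below on $\Lambda$, and by construction they map each of $\Lambda\cap D$,
$\Lambda\cap D'$ onto a dense subset of $K_\pm$. Hence $\Lambda$ is the graph of
a unitary operator and both intersections are dense in it. Finally,
$\Lambda=\Lambda^\kp\supset Z$.
\end{proof}

\section{Boundary relations for canonical systems}
\subsection{Minimal and maximal relations}
An endpoint of $\cI$ is \emph{regular} if it belongs to $\cI$. We assume that
$B$ and $\D$ are Bochner integrable on each compact subinterval of $\cI$. A
function $y:\cI\to\bH$ is called absolutely continuous if it is a primitive of a
locally integrable function. We realize $L^2_\D(\cI)$ as the Hilbert space
\[
\gH=\{f\in L^2(\cI;\bH):f(t)\in\ov{\ran\D(t)}\ \text{a.e.}\},
\]
the class of a function $y$ being $\pi y:=\D^{1/2}y$. In this realization
\eqref{1.1} reads
\begin{equation}\label{3.1}
Jy'-By=\D^{1/2}f,\qquad f\in\gH .
\end{equation}
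For $\dim\bH<\infty$ this is the setting of \cite{Mog}.

Every Cauchy problem for \eqref{3.1} has a unique absolutely continuous solution
\cite{DK}. Let $Y$ be the operator solution of $JY'=BY$ equal to $I$ at some
point. Then $Y(t)$ is invertible, $Y^*JY=J$, and $y=Yu$ solves \eqref{3.1}
exactly when
\begin{equation}\label{3.2}
u'=-JY^*\D^{1/2}f .
\end{equation}

Let $\cD$ be the space of all absolutely continuous $y$ such that $\pi y\in\gH$
and \eqref{3.1} holds for some $f\in\gH$. This $f$ is unique, since
$\D^{1/2}(t)$ is injective on $\ov{\ran\D(t)}$. Put
\[
\hp y=\{\pi y,f\},\qquad \Tma=\hp\cD .
\]
Then $\ker\hp=\cN$. We regard $\bH$ also as a Krein space with
$\la u,v\ra=-i(Ju,v)$. Integration by parts shows that the Hermitian forms
\[
h_e(y,z)=\lim_{t\to e}\la y(t),z(t)\ra,\qquad e\in\{a,b\},
\]
exist on $\cD$ and satisfy the Lagrange identity
\begin{equation}\label{3.3}
\la\hp y,\hp z\ra=h_b(y,z)-h_a(y,z).
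\end{equation}
Following \cite{Mog} we put
\[
\Tmi=\hp\{y\in\cD:h_a(y,z)=h_b(y,z)=0\ \text{for all}\ z\in\cD\},\qquad
n_\pm=n_\pm(\Tmi).
\]

\subsection{Boundary spaces}
Fix $c\in(a,b)$. Let $\cI_a$ and $\cI_b$ be the parts of $\cI$ to the left and to
the right of $c$, both containing $c$. Denote by $\gH_e$ and $\cD_e$ the spaces
$\gH$ and $\cD$ for $\cI_e$. Let $\bH_e$ be the quotient of $\cD_e$ by the kernel
of the form $h_e$ on $\cD_e$, and let $\G_e$ be the quotient map. Thus
$\la\G_ey,\G_ez\ra=h_e(y,z)$. For $y\in\cD$ we apply $\G_e$ to the restriction of
$y$ to $\cI_e$.

\begin{lemma}\label{lem3.1}
The space $\cD_e$ is complete in the norm $(\|y(c)\|^2+\|\hp y\|^2)^{1/2}$, and
$\bH_e$ is a Krein space in the quotient topology. The manifolds
\[
L_e=\{\{y(c),\hp y,\G_ey\}:y\in\cD_e\}
\]
are Lagrangian in $(-\bH)\oplus\gH_a^2\oplus\bH_a$ for $e=a$ and in
$\bH\oplus\gH_b^2\oplus(-\bH_b)$ for $e=b$.
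\end{lemma}
\begin{proof}
We treat $e=b$; the other case is symmetric. The map $jy=\{y(c),\hp y\}$ from
$\cD_b$ to $\bH\oplus\gH_b^2$ is injective, and $\la jy,jz\ra=h_b(y,z)$ by
\eqref{3.3}. Let $\cD_b^0$ consist of the $y\in\cD_b$ vanishing near $b$. We
claim that
\begin{equation}\label{3.4}
(j\cD_b^0)^\kp=j\cD_b .
\end{equation}
The inclusion $\supset$ is clear. Let $\{u,\{g,g'\}\}$ be orthogonal to
$j\cD_b^0$, and let $z$ solve $Jz'-Bz=\D^{1/2}g'$, $z(c)=u$. Take
$\beta\in(c,b)$ and $f\in\gH_b$ supported in $[c,\beta]$. The solution $y$ of
\eqref{3.1} with $y(\beta)=0$ belongs to $\cD_b^0$. Orthogonality and integration
by parts on $[c,\beta]$ give
\[
(f,g)=(\pi y,g')-(Jy(c),u)=\int_c^\beta(f,\D^{1/2}z)\,dt .
\]
Since $f$ and $\beta$ are arbitrary, $g=\D^{1/2}z$ a.e. Hence $z\in\cD_b$ and
$jz=\{u,\{g,g'\}\}$, which proves \eqref{3.4}.

By \eqref{3.4}, $j\cD_b$ is closed and equals $Z^\kp$ for the neutral subspace
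$Z=\ov{j\cD_b^0}$. So $\bH_b\cong Z^\kp/Z$ is a Krein space. Clearly $L_b$ is
neutral. Let $\{\xi,w\}$, with $\xi\in\bH\oplus\gH_b^2$ and $w\in\bH_b$, be
orthogonal to $L_b$. Testing with $y\in\cD_b^0$ gives $\xi=jz$ for some
$z\in\cD_b$. Then $\la\G_by,\G_bz-w\ra=0$ for all $y\in\cD_b$, so that $w=\G_bz$.
\end{proof}

Up to a natural isomorphism $\bH_e$ does not depend on $c$, because solutions can
be continued over compact intervals. If $e$ is regular, then $y\mapsto y(e)$ maps
$\cD_e$ boundedly onto $\bH$, and we identify $\bH_e=\bH$, $\G_ey=y(e)$. If
$\dim\bH<\infty$, then $h_e$ has finite rank on $\cD_e$
\cite[Section 5.1]{Mog}, so $\dim\bH_e<\infty$. We put
$\nu_{e\pm}=\ind_\pm\bH_e$.

\subsection{Decomposing boundary relations}
Let $\bK=(-\bH_a)\oplus\bH_b$ and define $\G:\gH^2\to\bK$ by
\begin{equation}\label{3.5}
\G=\{\{\hp y,\G_ay,\G_by\}:y\in\cD\}.
\end{equation}
Put $E_e=\{y(c):y\in\cD_e\}$ and consider the condition
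\begin{equation}\label{C}
E_a+E_b\ \text{is closed in}\ \bH\ \text{for some}\ c\in(a,b).\tag{C}
\end{equation}
It holds if $\dim\bH<\infty$. It holds if an endpoint $e$ is regular, since then
$E_e=\bH$. It also holds if $\int_\alpha^cY^*\D Y\,dt$ is boundedly invertible for
some $a<\alpha<c<b$. Indeed, in this case \eqref{3.2} with
$f=\chi_{[\alpha,c]}\D^{1/2}Yv$, $v\in\bH$, and $u(\alpha)=0$ gives $E_a=\bH$.

\begin{theorem}\label{th3.2}
Let \eqref{C} hold; in particular, let $\dim\bH<\infty$ or let one endpoint be
regular. Then $\Tmi$ is closed and symmetric, and $\G$ is a boundary relation for
$\Tmi^*$. Moreover,
\begin{gather}
\ker\G=\Tmi=\Tma^*,\qquad\mul\G=\{\{\G_ay,\G_by\}:y\in\cN\},\label{3.6}\\
n_\pm+\dim\mul\G=\nu_{a\mp}+\nu_{b\pm}.\label{3.7}
\end{gather}
\end{theorem}
\begin{proof}
By \eqref{3.3}, $\G$ is neutral in $\gH^2\oplus\bH_a\oplus(-\bH_b)$. Let
$\{\hat g,w_a,w_b\}\in\G^\kp$, and let $\hat g_e$ be the restriction of $\hat g$
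to $\cI_e$. On $\cD_a\oplus\cD_b$ consider the bounded functional
\[
\varphi(y_a,y_b)=\la\hp y_a,\hat g_a\ra+\la\hp y_b,\hat g_b\ra
+\la\G_ay_a,w_a\ra-\la\G_by_b,w_b\ra
\]
and the bounded operator $\{y_a,y_b\}\mapsto y_b(c)-y_a(c)$. The kernel of this
operator is $\cD$, on which $\varphi$ vanishes. Its range $E_a+E_b$ is closed.
Hence there is $u\in\bH$ such that
\[
\varphi(y_a,y_b)+\la y_b(c),u\ra-\la y_a(c),u\ra=0,\qquad
y_a\in\cD_a,\ y_b\in\cD_b .
\]
Taking $y_b=0$ and $y_a=0$ in turn, we find that
$\{u,\hat g_e,w_e\}\in L_e^\kp=L_e$ for $e=a,b$. The corresponding functions
$z_e\in\cD_e$ have the same value $u$ at $c$. They form a function $z\in\cD$ with
$\hp z=\hat g$ and $\G_ez=w_e$. Thus $\G$ is Lagrangian.

The rest of the proof uses only this property. It gives $\ker\G=\Tma^*$. Since
$\ker\G\subset\Tmi\subset\Tma^*$ by \eqref{3.3}, the first formula in \eqref{3.6}
follows. Hence $\Tmi$ is closed and symmetric, and $\dom\G=\Tma$ is dense in
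$\Tmi^*$. The second formula follows from $\ker\hp=\cN$. Further,
$M:=\mul\G=(\ran\G)^\kp$ is a neutral subspace of $\bK$, and
$\ov{\ran\G}=M^\kp$. By (K3) and \eqref{3.3},
\[
n_\pm=\ind_\pm\Tma=\ind_\pm(\cD,h_b-h_a)=\ind_\pm\ran\G=\ind_\pm M^\kp .
\]
Now (K2) yields \eqref{3.7}.
\end{proof}

\begin{corollary}\label{cor3.3}
Let $\dim\bH<\infty$. Then all linear relations between $\Tmi$ and $\Tma$ are
closed. The numbers $N_\pm$ of linearly independent solutions of
$Jy'-By=\pm i\D y$ with $\pi y\in\gH$ are
\[
N_\pm=\nu_{a\mp}+\nu_{b\pm}+\dim\{y\in\cN:\G_ay=0,\ \G_by=0\}.
\]
\end{corollary}
\begin{proof}
The first statement holds because $\dim(\Tma/\Tmi)\le\dim\bK<\infty$. The map
$\pi$ sends the above space of solutions onto $\ker(\Tma\mp i)$ and has kernel
$\cN$ there. Hence $N_\pm=n_\pm+\dim\cN$, and it remains to use \eqref{3.6} and
\eqref{3.7}.
\end{proof}
If $a$ is regular, the last term vanishes, and we recover
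\cite[Proposition 5.4]{Mog}.

\begin{example}\label{ex3.4}
Condition \eqref{C} cannot be omitted. By a theorem of von Neumann (see
\cite{FW}), an infinite-dimensional space $H$ carries self-adjoint operators
$A_1,A_2$ with $\dom A_1\cap\dom A_2=\{0\}$. Let $\cI=\bR$ and $B=0$, and let $J$
be given by \eqref{1.2} on $\bH=H\oplus H$. Let $\D(t)$ be the orthogonal
projector whose kernel is $\gr A_1$ for $t<0$, $\{0\}\oplus H$ for $0\le t\le1$,
and $\gr A_2$ for $t>1$. Then $J\ran\D(t)=\ker\D(t)$. Since \eqref{3.1} reads
$y'=-Jf$, the function $\D y$ is constant on each of the three intervals.

For $y\in\cD$ it follows that $\D y=0$ on both half-lines. Hence
$y(0)\in\gr A_1$ and $y(1)\in\gr A_2$. These vectors have the same first
component, so both are zero. Thus $\pi y=0$ and $\int_0^1f\,dt=0$. Conversely, if
$f\in\gH$ and $\int_0^1f\,dt=0$, then $y(t)=-J\int_0^tf\,ds$ satisfies $\pi y=0$.
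Therefore
\[
\Tma=\{0\}\oplus\gH_0,\qquad\Tma^*=(\gH\ominus\gH_0)\oplus\gH,\qquad
\gH_0=\Big\{f\in\gH:\int_0^1f\,dt=0\Big\}.
\]
So $\Tma$ is closed and strictly contained in $\Tma^*$. Hence it is not the domain
of a boundary relation for the adjoint of any symmetric relation. Note also that
here $\bH_a=\bH_b=\{0\}$, $\Tmi=\Tma$ and $n_+=n_-=\infty$, whereas no restriction
of $\Tma$ has self-adjoint closure.
\end{example}

\section{Separated boundary conditions}
\subsection{The existence criterion}
Throughout this section we assume that the relation \eqref{3.5} is Lagrangian, as
it is under \eqref{C}. Then all conclusions of Theorem \ref{th3.2} are valid.

\begin{definition}\label{def4.1}
Separated boundary conditions are given by subspaces $\theta_a\subset\bH_a$ and
$\theta_b\subset\bH_b$, the kernels of $N_a$ and $N_b$ in \eqref{1.3}. They
define the relation
\[
A_\theta=\hp\{y\in\cD:\G_ay\in\theta_a,\ \G_by\in\theta_b\}.
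\]
They are \emph{self-adjoint} if $A_\theta$ is self-adjoint, and
\emph{essentially self-adjoint} if $\ov{A_\theta}$ is self-adjoint.
\end{definition}

Put
\begin{gather*}
\cR_a=\{y\in\cD:\G_by=0\},\qquad\cR_b=\{y\in\cD:\G_ay=0\},\\
\cS=\cR_a+\cR_b,\qquad r=\dim(\cD/\cS).
\end{gather*}
Thus $r$ measures the obstruction to splitting a function into two parts, each
having boundary values at one endpoint only. For $e\in\{a,b\}$ let
\[
\mu_{e\pm}=\ind_\pm(\cD,h_e),\qquad
\kappa_{e\pm}=\ind_\pm\big(\{y\in\cD:h_e(y,\cR_e)=0\},h_e\big).
\]

We state the auxiliary facts for $b$. Their analogs for $a$ follow by the
reflection $t\mapsto-t$, $J\mapsto-J$. For $X\subset\cD$ write
$X^\circ=\{y\in\cD:h_b(y,X)=0\}$. We have $\cR_b^\circ=\cS^\circ$, and $h_b$
embeds $\cS^\circ/\cD^\circ$ into the antidual of $\cD/\cS$. Hence
\begin{equation}\label{4.1}
\kappa_{b\pm}\le r .
\end{equation}
Note also that by \eqref{3.3}
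\begin{equation}\label{4.2}
\la\hp y,\hp x\ra=h_b(y,x),\qquad y\in\cD,\ x\in\cR_b .
\end{equation}

\begin{lemma}\label{lem4.2}
One has $\cR_a\subset\cD^\circ\subset\cS$. For each finite-dimensional manifold
$F\subset\cD$,
\begin{equation}\label{4.3}
(\hp F^\circ)^*=\hp\{x\in\cR_b:\G_bx\in\G_bF\}.
\end{equation}
If $F\cap\cS=\{0\}$, then $\hp F^\circ$ is dense in $\Tmi^*$.
\end{lemma}
\begin{proof}
Suppose that $\hat g\in\gH^2$ and $z\in\cD$ satisfy
$\la\hp y,\hat g\ra=h_b(y,z)$ for all $y\in\cD$. Then
$\{\hat g,0,\G_bz\}\in\G^\kp=\G$. So there is $x\in\cR_b$ with $\hp x=\hat g$ and
$\G_bx=\G_bz$; in particular, $z=(z-x)+x\in\cS$. The case $\hat g=0$ gives
$\cD^\circ\subset\cS$, and $\cR_a\subset\cD^\circ$ is obvious.

If $\hat g\in(\hp F^\circ)^*$, then the functional $\la\hp\,\cdot,\hat g\ra$
vanishes on the common kernel of the functionals $h_b(\cdot,z)$, $z\in F$. As
$\dim F<\infty$, it equals one of them, and the previous paragraph gives the
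inclusion $\subset$ in \eqref{4.3}. The opposite inclusion follows from
\eqref{4.2}. Finally, let $F\cap\cS=\{0\}$. If $x\in\cR_b$, $z\in F$ and
$\G_bx=\G_bz$, then $z\in\cS$ and so $z=0$. Thus the right-hand side of
\eqref{4.3} is $\ker\G=\Tmi$.
\end{proof}

\begin{lemma}\label{lem4.3}
If $r=\infty$, then there are linear manifolds $X,X'\subset\cD$ containing
$\cR_a$ such that $h_b(X,X')=0$ and $(\hp X)^*=(\hp X')^*=\Tmi$.
\end{lemma}
\begin{proof}
Let $\hat g_k$ be a dense sequence in $\Tmi^*$ in which every term occurs
infinitely often. Starting with $F_0=F_0'=\{0\}$, we construct finite-dimensional
manifolds $F_k=F_{k-1}+\bC y_k$ and $F_k'=F'_{k-1}+\bC y_k'$ such that
\begin{gather*}
h_b(F_k,F_k')=0,\qquad F_k\cap\cS=F_k'\cap\cS=\{0\},\\
\|\hp y_k-\hat g_k\|<1/k,\qquad\|\hp y_k'-\hat g_k\|<1/k .
\end{gather*}
By Lemma \ref{lem4.2} there is $y\in(F'_{k-1})^\circ$ with
$\|\hp y-\hat g_k\|<1/k$. The manifold $(F'_{k-1})^\circ$ has finite codimension
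in $\cD$, while $\cS+F_{k-1}$ has infinite codimension. So there is
$v\in(F'_{k-1})^\circ$ outside $\cS+F_{k-1}$, and $y+tv\in\cS+F_{k-1}$ for at
most one $t\in\bC$. Take $y_k=y+tv$ with any other sufficiently small $t$. Then
choose $y_k'\in F_k^\circ$ outside $\cS+F'_{k-1}$ in the same way. The manifolds
$X=\cR_a+\bigcup F_k$ and $X'=\cR_a+\bigcup F_k'$ have the required properties.
\end{proof}

\begin{lemma}\label{lem4.4}
Let $X,X'\subset\cD$ be linear manifolds with $h_b(X,X')=0$. Assume that
$(\hp X)^*=(\hp X')^*=A$, where $A$ is symmetric and $n_+(A)=n_-(A)$. If these
indices are finite, assume also that $A\subset\hp X\cap\hp X'$. Then essentially
self-adjoint separated boundary conditions exist.
\end{lemma}
\begin{proof}
By Lemma \ref{lem2.3} there is a self-adjoint relation $\wt A$ in which
$\wt A\cap\hp X$ and $\wt A\cap\hp X'$ are dense. Put
$X_1=\{y\in X:\hp y\in\wt A\}$ and $X_1'=\{y\in X':\hp y\in\wt A\}$. Then
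$h_b(X_1,X_1')=0$, and \eqref{3.3} gives $h_a(X_1,X_1')=0$. Let
$\theta_e=(\G_eX_1')^\kp$. Every function from $X_1$ satisfies these conditions,
and by \eqref{3.3} the relation $A_\theta$ is orthogonal to $\hp X_1'$. Thus
\[
\hp X_1\subset A_\theta\subset(\hp X_1')^*=\wt A ,
\]
so that $\ov{A_\theta}=\wt A$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th4.5}
Assume that \eqref{3.5} is a boundary relation; for instance, let
$\dim\bH<\infty$ or let one endpoint be regular. Essentially self-adjoint
separated boundary conditions exist if and only if $n_+=n_-$ and one of the
following holds:

{\rm 1)} $r=\infty$;

{\rm 2)} $r<\infty$ and, for both $e=a$ and $e=b$,
\begin{equation}\label{4.4}
\mu_{e+}\le\mu_{e-}+2\kappa_{e+},\qquad\mu_{e-}\le\mu_{e+}+2\kappa_{e-}.
\end{equation}
\end{theorem}
\begin{proof}
Let $K=\cD/\cD^\circ$ with the nondegenerate form induced by $h_b$, and let $R$
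be the image of $\cR_b$ in $K$. Then $\ind_\pm K=\mu_{b\pm}$ and
$\ind_\pm R^\kp=\kappa_{b\pm}$. By Lemma \ref{lem4.2} the preimage of $R$ in
$\cD$ is $\cS$, so $R$ has codimension $r$.

\emph{Necessity.} Let $\wt A=\ov{A_\theta}$ be self-adjoint. Then $n_+=n_-$,
because $\Tmi\subset\wt A$. Let $r<\infty$. By symmetry it suffices to prove
\eqref{4.4} for $e=b$, and we may assume that one of $\mu_{b\pm}$ is finite.

Let $X$ be the set of all $y\in\cD$ satisfying the boundary conditions. Since
$\wt A=(\hp X)^*$, formula \eqref{4.2} gives
\[
\cZ:=\cR_b\cap X^\circ=\{z\in\cR_b:\hp z\in\wt A\}.
\]
Therefore $h_b(\cZ,\cZ)=0$ and $X\cap\cR_b\subset\cZ$. Let $Z$ and $W$ be the
images of $\cZ$ and $X+\cZ$ in $K$. We claim that
\begin{equation}\label{4.5}
W^\kp\cap R=Z=W\cap R .
\end{equation}
The first equality follows from the definition and the neutrality of $\cZ$. For
the second it suffices to show that the class of each $x\in X\cap\cS$ lies in $Z$.
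Write $x=x_a+x_b$ with $x_e\in\cR_e$. Then $\G_ax_b=0\in\theta_a$ and
$\G_bx_b=\G_bx\in\theta_b$. Since the conditions are separated,
$x_b\in X\cap\cR_b\subset\cZ$. As $x$ and $x_b$ have the same class, \eqref{4.5}
is proved.

The manifold $Z$ is neutral and $K$ is nondegenerate, so
$\dim Z\le\min\{\mu_{b+},\mu_{b-}\}<\infty$. By \eqref{4.5}, $\dim(W/Z)\le r$ and
$\dim(R/Z)\le\dim W$. Hence $W$, $R$ and $K$ are finite-dimensional. Lemma
\ref{lem2.2} now gives \eqref{4.4}.

\emph{Sufficiency.} Let $n_+=n_-$. We verify the assumptions of Lemma
\ref{lem4.4} in three cases.

(i) $r=\infty$. Take $X,X'$ from Lemma \ref{lem4.3}. Then
$A=\Tmi\subset\hp\cR_a\subset\hp X\cap\hp X'$.

(ii) $r<\infty$, \eqref{4.4} holds and one of the four numbers $\mu_{e\pm}$ is
finite. By symmetry let it be one of $\mu_{b\pm}$. By \eqref{4.1} and \eqref{4.4}
both $\mu_{b+}$ and $\mu_{b-}$ are finite, so $\dim K<\infty$. Lemma \ref{lem2.2}
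yields $W\subset K$ with $W\cap R=W^\kp\cap R$. Let $X$ and $X'$ be the preimages
of $W$ and $W^\kp$ in $\cD$. Then $h_b(X,X')=0$ and $\cR_b\cap X=\cR_b\cap X'$.
Moreover, $X=F^\circ$ for a finite-dimensional $F\subset X'$, and similarly for
$X'$. So \eqref{4.3} and \eqref{4.2} give
\[
(\hp X)^*=\hp(\cR_b\cap X')=\hp(\cR_b\cap X)=(\hp X')^*=:A .
\]
Thus $A\subset\hp X\cap\hp X'\subset A^*$. Since
$\hp(\cR_b\cap\cD^\circ)=\Tmi$, the relation $A$ is a finite-dimensional
symmetric extension of $\Tmi$. Its indices $n_\pm-\dim(A/\Tmi)$ are equal.

(iii) $r<\infty$ and all $\mu_{e\pm}$ are infinite. Define
$j:\cD\to\gH^2\oplus\bH_a$ by $jy=\{\hp y,\G_ay\}$, so that
$\la jy,jz\ra=h_b(y,z)$. Since $\G$ is Lagrangian, $(j\cD)^\kp=j\cR_a$. Hence
$j\cR_a$ is a neutral subspace, and $j\cD$ is dense in its companion, whose
indices are $\mu_{b\pm}=\infty$. By Lemma \ref{lem2.3} there is a Lagrangian
subspace $\Lambda\supset j\cR_a$ in which $\Lambda\cap j\cD$ is dense. Put
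$X=X'=j^{-1}\Lambda$ and $A=(\hp X)^*$. Then $h_b(X,X)=0$ and $X\supset\cR_a$.

If $\hat g\in A$, then $\{\hat g,0\}\in(jX)^\kp=\Lambda=\ov{jX}$, and so
$\hat g\in\ov{\hp X}=A^*$. Thus $A$ is symmetric. Finally, by \eqref{3.3} and
(K3),
\[
n_\pm(A)\ge\ind_\pm\hp\cR_a=\ind_\mp(\cR_a,h_a)=\ind_\mp(\cS,h_a)
\ge\mu_{a\mp}-r=\infty .\qedhere
\]
\end{proof}

\subsection{Finite-dimensional systems}
Let $\dim\bH<\infty$, the endpoints being arbitrary. Put
$\sigma_e=\nu_{e+}-\nu_{e-}$. For $y,z\in\cN$ the function $\la y(t),z(t)\ra$ is
constant. Let $\kappa_\pm$ be the indices of this form on $\cN$.

\begin{theorem}\label{th4.6}
Let $\dim\bH<\infty$. Self-adjoint separated boundary conditions exist if and
only if
\[
\sigma_a=\sigma_b\qquad\text{and}\qquad-2\kappa_-\le\sigma_a\le2\kappa_+ .
\]
If $a$ is regular and $J$ is given by \eqref{1.2}, this is equivalent to
$n_+=n_-$ and $\dim\hat H\le2\kappa_+$.
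\end{theorem}
\begin{proof}
We first show that in $\bH_b$
\begin{equation}\label{4.6}
(\G_b\cR_b)^\kp=\G_b\cN .
\end{equation}
The inclusion $\supset$ follows from \eqref{4.2}. If $w$ is orthogonal to
$\G_b\cR_b$, then the functional $\la\G_b\,\cdot,w\ra$ on $\cD$ vanishes on the
kernel of $\G_a$. So it equals $\la\G_a\,\cdot,w_a\ra$ for some $w_a\in\bH_a$.
Hence $\{0,w_a,w\}\in\G^\kp=\G$ and $w\in\G_b\cN$.

It follows from \eqref{4.6} that
\begin{equation}\label{4.7}
\cR_b^\circ=\cN+\cR_a,\qquad\cN^\circ=\cS .
\end{equation}
The first equality gives $\kappa_{b\pm}=\kappa_\pm$. Next,
$(\G_b\cD)^\kp\subset\G_b\cN\subset\G_b\cD$, so $(\G_b\cD)^\kp$ is neutral, and
(K2) gives $\mu_{b+}-\mu_{b-}=\sigma_b$. The same equalities hold at $a$.
Moreover, $r\le\dim\bH_b<\infty$, and $n_+-n_-=\sigma_b-\sigma_a$ by \eqref{3.7}.
Since $A_\theta$ is closed by Corollary \ref{cor3.3}, Theorem \ref{th4.5} yields
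the first statement. In the second one $\sigma_a$ is the signature of $-iJ$,
which equals $\dim\hat H$.
\end{proof}

\begin{example}\label{ex4.7}
Let $\cI=[0,1]$ and $B=0$. For $J=iI_n$ and $\D=\diag(I_{n-k},0_k)$, self-adjoint
separated conditions exist exactly when $n\le2k$. If $n=2$ and $k=1$, the
component $y_2$ of $y\in\cD$ is constant. The conditions
\[
y_1(0)=y_2(0),\qquad y_1(1)=e^{i\alpha}y_2(1)\qquad(\alpha\in\bR)
\]
then define the self-adjoint operator $i\,d/dt$ with
$y_1(1)=e^{i\alpha}y_1(0)$.

The answer is not determined by $J$ and $\dim\cN$. For $J=\diag(i,i,-i)$ such
conditions exist if $\D=\diag(0,1,1)$ and do not exist if $\D=\diag(1,1,0)$.
\end{example}

Next we decide which extensions are given by separated conditions. For a relation
$\wt A$ with $\Tmi\subset\wt A\subset\Tma$ put
\[
\cA=\{y\in\cD:\hp y\in\wt A\},\qquad\cA_0=(\cA\cap\cR_a)+(\cA\cap\cR_b).
\]

\begin{theorem}\label{th4.8}
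Let $\dim\bH<\infty$ and $\Tmi\subset\wt A\subset\Tma$. Then $\wt A$ is defined
by separated boundary conditions if and only if
\begin{equation}\label{4.8}
\dim\big((\cA\cap\cS)/\cA_0\big)\le\dim\big(\cN/(\cN\cap\cA_0)\big).
\end{equation}
For self-adjoint $\wt A$ this is equivalent to
\begin{equation}\label{4.9}
\rank(h_b|_{\cA\times\cA})\le2\rank(h_b|_{\cN\times\cA}).
\end{equation}
\end{theorem}
\begin{proof}
The space $L=\cA/\cA_0$ is finite-dimensional, because
$\cA_0\supset\cR_a\cap\cR_b$. Let $C$ and $U$ be the images of $\cA\cap\cS$ and
$\cN$ in $L$. Inequality \eqref{4.8} says that $\dim C\le\dim U$. Two subspaces of
equal dimension have a common complement, so \eqref{4.8} is equivalent to the
existence of a subspace $W\subset L$ with
\begin{equation}\label{4.10}
W+U=L,\qquad W\cap C=\{0\}.
\end{equation}

Let $\wt A=A_\theta$, and let $X$ be the set of functions satisfying the boundary
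conditions. Then $X+\cN=\cA$. As in the proof of \eqref{4.5}, if $x=x_a+x_b\in X$
with $x_e\in\cR_e$, then $x_a,x_b\in X$. Hence $X\cap\cS\subset\cA_0$, and the
image $W$ of $X$ satisfies \eqref{4.10}.

Conversely, let \eqref{4.10} hold and let $X\subset\cA$ be the preimage of $W$.
Then $\hp X=\wt A$ and $X\cap\cS=\cA_0$. Put $\theta_e=\G_eX$. Let $y\in\cD$
satisfy these conditions, so that $\G_ay=\G_ax$ and $\G_by=\G_bx'$ with
$x,x'\in X$. Then $x-x'=(x-y)+(y-x')\in X\cap\cS$. Thus $x-x'=u_a+u_b$ with
$u_e\in\cA\cap\cR_e\subset X$. The function $x-u_b=x'+u_a$ lies in $X$ and differs
from $y$ by an element of $\cR_a\cap\cR_b\subset X$. Hence $y\in X$, and
$A_\theta=\wt A$.

Now let $\wt A$ be self-adjoint. Then $h_a=h_b$ on $\cA$, so $\cA_0$ lies in the
kernel of this form. Conversely, let $z\in\cA\cap\cA^\circ$. Since
$\cN\subset\cA$, \eqref{4.7} gives $z=z_a+z_b$ with $z_e\in\cR_e$. By \eqref{4.2},
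$\hp z_b\in\wt A^*=\wt A$, and so $z\in\cA_0$. Thus $h_b$ induces a nondegenerate
form on $L$, and $C=U^\kp$ by \eqref{4.7}. Inequality \eqref{4.8} becomes
$\dim L\le2\dim U$, which is \eqref{4.9}.
\end{proof}

\subsection{Systems with operator coefficients}
For regular systems in infinite dimensions the criterion is also explicit, and no
closure is needed.

\begin{theorem}\label{th4.9}
Let $\dim\bH=\infty$, $\cI=[a,b]$ and $G=\int_a^bY^*\D Y\,dt$. The following
statements are equivalent:

{\rm 1)} self-adjoint separated boundary conditions exist;

{\rm 2)} essentially self-adjoint separated boundary conditions exist;

{\rm 3)} the system is Hamiltonian or $0\in\sigma_{\rm ess}(G)$.
\end{theorem}
\begin{proof}
Statement 3) does not depend on the normalization of $Y$, so let $Y(b)=I$. Define
$\Phi:\bH\to\gH$ by $\Phi u=\pi(Yu)$; then $G=\Phi^*\Phi$. For $y\in\cD$ with
$\hp y=\{\pi y,f\}$ put $u_e=Y^{-1}(e)y(e)$. Then $h_e(y,y)=\la u_e,u_e\ra$. By
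\eqref{3.2} the triples $\{u_a,u_b,f\}$ arising in this way are exactly those with
\begin{equation}\label{4.11}
u_a-u_b=J\Phi^*f .
\end{equation}
Hence $R:=\G_b\cR_b=J\ran\Phi^*$, and $r$ is the codimension of $\ran\Phi^*$ in
$\bH$. An operator range of finite codimension is closed. Therefore $r<\infty$ if
and only if $\Phi$ has closed range and finite-dimensional kernel, that is,
$0\notin\sigma_{\rm ess}(G)$.

Clearly 1) implies 2). Let 2) hold and let $r<\infty$. One of the numbers
$\mu_{b\pm}=\ind_\pm\bH$ is infinite. By \eqref{4.1} and \eqref{4.4} both are
infinite, so the system is Hamiltonian. Thus 2) implies 3).

Assume 3). A symmetric relation with range $\gH$ is self-adjoint, so it suffices
to find separated conditions for which $A_\theta$ has these two properties. In the
Hamiltonian case $\bH=W\oplus JW$ with Lagrangian subspaces $W$ and $JW$. By
\eqref{3.3} and \eqref{4.11} the conditions $u_a\in W$, $u_b\in JW$ are as
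required.

Let $r=\infty$. Take $X,X'$ from Lemma \ref{lem4.3} and put $W=\ov{\G_bX}$. If
$x\in\cR_b$ and $x(b)$ lies in $W$ or in $W^\kp$, then $h_b(x,X')=0$ or
$h_b(x,X)=0$, respectively. By \eqref{4.2}, $\hp x\in\Tmi=\Tma^*$ in both cases.
Hence $h_b(x,\cD)=0$, that is, $x(b)=0$. Consequently
\[
W\cap R=W^\kp\cap R=\{0\}.
\]
Since $W^\kp=J(\bH\ominus W)$, we get $(\bH\ominus W)\cap\ran\Phi^*=\{0\}$. This
means that $\Phi W$ is dense in $\gH\ominus\ker\Phi^*$. Let $\Phi|_W=VS$ be the
polar decomposition, with $S\ge0$ in $W$ and a partial isometry $V:W\to\gH$. Then
$V^*\Phi|_W=S$ and $\Phi^*VV^*=\Phi^*$. Choose $\varepsilon>0$ such that
$Q=\varepsilon J\Phi^*V:W\to\bH$ has norm less than $1$. The manifolds
$(I\pm Q)W$ are closed, and we impose the conditions
\[
u_a\in(I+Q)W,\qquad u_b\in(I-Q)W .
\]
If $u_a=m+Qm$ and $u_b=m'-Qm'$ with $m,m'\in W$, then $m-m'\in W\cap R=\{0\}$ by
\eqref{4.11}. Therefore
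\[
h_b(y,y)-h_a(y,y)=-4\operatorname{Re}\la Qm,m\ra
=-4\operatorname{Re}\big(i\varepsilon(m,Sm)\big)=0,
\]
so $A_\theta$ is symmetric. For any $f\in\gH$ the choice
$m=m'=(2\varepsilon)^{-1}V^*f$ satisfies \eqref{4.11}. Thus $\ran A_\theta=\gH$.
\end{proof}

For instance, let $\D\ge0$ be a constant compact injective operator in an
infinite-dimensional space. The system $iy'=\D f$ on $[0,1]$ is definite and not
Hamiltonian, but it has self-adjoint separated boundary conditions.

\begin{example}\label{ex4.10}
For singular operator systems the closure in Theorem \ref{th4.5} cannot be
omitted. Let $J$ be given by \eqref{1.2} with $\dim H=\infty$ and $\hat H=\bC$,
and let $C\ge0$ be a compact injective operator in $H$. On $\cI=[0,\infty)$ put
$B=0$, $\D=\diag(C^2,1,0)$ for $t\le1$ and $\D=\diag(0,1,I_H)$ for $t>1$.

Let $y=\{y_0,\hat y,y_1\}\in\cD$. Then $y_0$ is constant on $[0,1]$, $y_1=0$ on
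$[1,\infty)$, and $\hat y,\hat y'\in L^2(0,\infty)$. Hence $\bH_b=\{0\}$. Put
$u=Cy_0(0)$ and $v=\int_0^1f_0\,dt$, where $f_0$ is the first component of $f$ in
\eqref{3.1}. Then $y_1(0)=Cv$ and
\begin{equation}\label{4.12}
\la\hp y,\hp y\ra=\tfrac12\|v+iu\|^2-\tfrac12\|v-iu\|^2-|\hat y(0)|^2 .
\end{equation}
The map $\hp y\mapsto\{u,v,\hat y(0)\}$ is bounded and sends $\Tma$ onto
$\ran C\oplus H\oplus\bC$. Constant functions $y=\{y_0,0,0\}$ satisfy
$\|\hp y\|=\|u\|$, so its continuous extension sends $\Tmi^*$ onto
$H\oplus H\oplus\bC$. It identifies $\Tmi^*/\Tmi$ with this space equipped with
the form \eqref{4.12}. Thus $r=\mu_{b\pm}=0$ and $n_\pm=\mu_{a\pm}=\infty$, and
the criterion of Theorem \ref{th4.5} is satisfied.

By (K1) every self-adjoint extension of $\Tmi$ is given by a unitary operator
$U:H\to H\oplus\bC$ via $U(v+iu)=\{v-iu,\sqrt2\,\hat y(0)\}$. If the extension
lies in $\Tma$, then $\ran(I-P_HU)\subset\ran C$. By the closed graph theorem
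$I-P_HU$ is then compact, so $P_HU$ has Fredholm index $0$. But $P_HU$ is
surjective with a one-dimensional kernel. Hence $\Tma$ contains no self-adjoint
extension of $\Tmi$, whether the boundary conditions are separated or not.
\end{example}

\begin{remark}\label{rem4.11}
1) Maximal dissipative separated conditions always exist when $\G$ is a boundary
relation. Take fundamental decompositions $\bH_e=\bH_{e+}\oplus\bH_{e-}$ and put
$\theta_a=\bH_{a-}$, $\theta_b=\bH_{b+}$. Then $A_\theta$ is dissipative by
\eqref{3.3}, and (K1) applied to $\G$ gives $\ran(A_\theta+i)=\gH$. The opposite
choice is maximal accumulative. For definite systems with $\dim\bH<\infty$, a
regular endpoint and $n_+=n_-$, all such conditions are described in
\cite[Theorem 5.12]{Mog}.

2) Describing boundary conditions by Lagrangian subspaces, and measuring their
coupling by a rank, follows the symplectic approach of Everitt and Markus
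\cite{EM}; the left-hand side of \eqref{4.9} is a variant of their coupling grade.
The gluing at $c$ in Theorem \ref{th3.2} is an instance of linear symplectic
reduction. The question of which symmetric extensions lie in the domain of an
unbounded boundary map, met in Lemma \ref{lem2.3} and Example \ref{ex4.10}, goes
back to Calkin \cite{Cal}.

3) We do not claim that \eqref{C} is necessary for $\G$ to be a boundary relation.
Theorem \ref{th4.5} uses only the latter property, and Example \ref{ex3.4} shows
that its criterion fails without it.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AMM} S. Albeverio, M. Malamud and V. Mogilevskii, \emph{On
Titchmarsh--Weyl functions and eigenfunction expansions of first-order symmetric
systems}, Integral Equations Operator Theory \textbf{77} (2013), 303--354;
arXiv:1303.6153.

\bibitem{AI} T. Ya. Azizov and I. S. Iokhvidov, \emph{Linear operators in spaces
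with an indefinite metric}, Wiley, Chichester, 1989.

\bibitem{BHSW} J. Behrndt, S. Hassi, H. de Snoo and R. Wietsma,
\emph{Square-integrable solutions and Weyl functions for singular canonical
systems}, Math. Nachr. \textbf{284} (2011), 1334--1384.

\bibitem{Cal} J. W. Calkin, \emph{Abstract symmetric boundary conditions}, Trans.
Amer. Math. Soc. \textbf{45} (1939), 369--442.

\bibitem{DK} Ju. L. Daleckii and M. G. Krein, \emph{Stability of solutions of
differential equations in Banach space}, Amer. Math. Soc., Providence, 1974.

\bibitem{DHMS} V. Derkach, S. Hassi, M. Malamud and H. de Snoo, \emph{Boundary
relations and their Weyl families}, Trans. Amer. Math. Soc. \textbf{358} (2006),
5351--5400.

\bibitem{EM} W. N. Everitt and L. Markus, \emph{Boundary value problems and
symplectic algebra for ordinary differential and quasi-differential operators},
Math. Surveys Monogr. 61, Amer. Math. Soc., Providence, 1999.

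\bibitem{FW} P. A. Fillmore and J. P. Williams, \emph{On operator ranges}, Adv.
Math. \textbf{7} (1971), 254--281.

\bibitem{GW} A. Ghatasheh and R. Weikard, \emph{Spectral theory for systems of
ordinary differential equations with distributional coefficients}, J. Differential
Equations \textbf{268} (2020); arXiv:1807.09653.

\bibitem{Khr06} V. I. Khrabustovsky, \emph{On the characteristic operators and
projections and on the solutions of Weyl type of dissipative and accumulative
operator systems}. I--III, Zh. Mat. Fiz. Anal. Geom. \textbf{2} (2006), 149--175,
299--317, 449--473.

\bibitem{Khr26} V. Khrabustovskyi, \emph{Eigenvalue multiplicities for boundary
value problems for symmetric differential systems with Nevanlinna-type dependence
on the spectral parameter}, arXiv:2612.18301.

\bibitem{LM} M. Lesch and M. Malamud, \emph{On the deficiency indices and
self-adjointness of symmetric Hamiltonian systems}, J. Differential Equations
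\textbf{189} (2003), 556--615.

\bibitem{Mog} V. Mogilevskii, \emph{Boundary relations and boundary conditions for
general (not necessarily definite) canonical systems with possibly unequal
deficiency indices}, arXiv:1109.2220.

\bibitem{Mog14} V. Mogilevskii, \emph{On generalized resolvents and characteristic
matrices of first-order symmetric systems}, arXiv:1403.3955.

\bibitem{Mog16} V. Mogilevskii, \emph{Spectral and pseudospectral functions of
various dimensions for symmetric systems}, arXiv:1611.03174.

\bibitem{Rof} F. S. Rofe-Beketov, \emph{Self-adjoint extensions of differential
operators in a space of vector-valued functions}, Teor. Funktsii Funktsional.
Anal. i Prilozhen. \textbf{8} (1969), 3--24.
\end{thebibliography}
\end{document}
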